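\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1.}\it}{\par\smallskip}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\o{\circ}
\def\si{\sigma}
\def\ph{\varphi}
\def\ps{\psi}
\def\om{\omega}
\def\al{\alpha}
\def\la{\lambda}
\def\de{\delta}
\def\Ga{\Gamma}
\def\p{\partial}
\begin{document}

\title[Diffeomorphisms of principal strata]
{Holomorphic diffeomorphisms of the principal strata of orbit spaces of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kriegl, Losik, and Michor, a holomorphic diffeomorphism between orbit spaces of finite linear groups lifts if it respects the principal strata and the reflection divisors. We treat diffeomorphisms which are given on the principal strata only, with no condition at the boundary. For arbitrary finite groups we prove a structure theorem for these maps and decide which of them lift. For an irreducible reflection group of rank at least $3$, every automorphism of the principal stratum lifts if and only if the group is transitive on its mirrors or has a center of order $2$. We also find all cases in which such a reflection group is not determined by its principal stratum.
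\end{abstract}

\maketitle

\section*{1. Introduction}

The orbit space $Z=V/G$ of a finite group $G\subset GL(V)$ contains an open dense complex manifold, the principal stratum $Z_0=V_{\text{reg}}/G$ of free orbits. The hypersurfaces in its complement come from the complex reflections in $G$. Counted with the orders of their isotropy groups, they form the reflection divisor $D_Z$. Kriegl, Losik, and Michor \cite{KLM} proved that a holomorphic diffeomorphism $f:Z\to Z'$ lifts to a diffeomorphism of the representation spaces exactly when $f(Z_0)=Z_0'$ and $f_*D_Z=D_{Z'}$. They concluded that three data determine a complex orbifold: its sheaf of holomorphic functions, its principal stratum, and its reflection divisor.

Here we keep only the second datum. Thus $f$ is a holomorphic diffeomorphism $Z_0\to Z_0'$, and nothing is assumed about its behavior at the boundary. If there are no reflections this changes nothing, by Hartogs' theorem. Otherwise $f$ may have essential singularities along $D_Z$, and $f_*D_Z$ has no meaning. What are these maps, which of them lift, and does $Z_0$ still determine $G$?

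The answer depends on the irreducible components $V_i$ of dimension at least $2$ of the reflection subgroup of $G$. For arbitrary finite groups we show that, up to a scalar function, $f$ is given on each $V_i$ by a weighted homogeneous polynomial isomorphism of orbit spaces, possibly preceded by one of two explicit inversions, see 5.2. The same holds for every holomorphic self-map of $Z_0$ whose image has an interior point. So the reflection divisors can be compared after all, and this gives the lifting criterion 5.3.

In many cases the hypotheses of \cite{KLM} can be dropped altogether. For an irreducible reflection group of rank at least $3$, every automorphism of $Z_0$ lifts to $V_{\text{reg}}$ if and only if $G$ is transitive on its mirrors or has a center of order $2$. In the first case the lifts are the maps $v\mapsto e^{h(v)}Av$ with $A$ linear, see 5.5. Finally, among reflection groups, the complex manifold $Z_0$ alone determines an irreducible one of rank at least $3$, up to the coincidences listed in 6.1.

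For maps defined on all of $Z$ the lifting problem is also treated in \cite{Pr}, \cite{Ly}, \cite{LMP}, \cite{Kol}, and, for reductive groups, in \cite{Sch}. The automorphisms of $Z_0$ were found by Lin \cite{Lin} and Kaliman \cite{Kal} for the symmetric groups, see also \cite{LZ}, and Zinde \cite{Zi} treated the Weyl groups of the series $B$ and $D$. For irreducible real reflection groups the existence of a lift follows from the theorem of Cohen and Paris \cite{CP} that the pure Artin group is a characteristic subgroup. We know of no earlier description of these maps for general complex reflection groups, or for general finite groups.

Our proof does not use the structure of braid groups. We extend maps to the log canonical model of an arrangement complement; this idea is taken from \cite{HKT} and \cite{KW}. We then recognize boundary divisors by their links, as Ivanov \cite{Iv} does for the complex of curves. Cremona maps between arrangement complements are studied by related methods in \cite{SW}.

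\section*{2. Preliminaries}

\subsection*{2.1. The principal stratum}
Let $G\subset GL(V)$ be finite, let $\si:V\to Z$ be the quotient map, and fix an invariant Hermitian product. A {\it mirror} is the fixed hyperplane $H=\ker\al_H$ of a reflection in $G$, and a {\it root} is a nonzero vector orthogonal to a mirror. If $e_H$ is the order of the group fixing $H$ pointwise, then $\si(H)$ has the coefficient $e_H$ in $D_Z$. Let $M$ be the complement of the mirrors. The set $M\setminus V_{\text{reg}}$ has codimension at least $2$.

Let $W\subset G$ be the subgroup generated by the reflections. Write
$$
V=V_0\oplus V_1\oplus\dots\oplus V_k,
$$
where $V_1,\dots,V_k$ are the irreducible $W$-submodules of dimension at least $2$ and $V_0$ is the sum of those of dimension $1$. For $i\ge1$ let $W_i$ be generated by the reflections with roots in $V_i$, and let $G_i\subset GL(V_i)$ be induced by the stabilizer of $V_i$ in $G$. We have $M=M_0\times\dots\times M_k$ with $M_0\cong\C^a\times(\C^*)^b$. Put
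$$
P_i=M_i/\C^*\subset\PP(V_i),\qquad P=P_1\times\dots\times P_k.
$$
The projection $\pi:M\to P$ is a trivial bundle with fiber $\C^a\times(\C^*)^{b+k}$. The group $G$ acts on $P$. We denote the kernel of this action by $G_P$, put $\bar G=G/G_P$, and call $P/G$ the {\it projective orbit space}.

Objects belonging to a second group $G'\subset GL(V')$ carry a prime. A {\it local lift} of a map between quotients is a holomorphic map which covers it on a nonempty connected open set. Two local lifts with the same domain differ by an element of $G'$.

\begin{proclaim}{2.2. Theorem} {\rm\cite[5.1, 5.2, 5.4]{KLM}}
A holomorphic diffeomorphism $f:Z\to Z'$ lifts to a holomorphic diffeomorphism $F:V\to V'$ if and only if $f(Z_0)=Z_0'$ and $f_*D_Z=D_{Z'}$. Then $FGF^{-1}=G'$. The same holds for germs.
\end{proclaim}

If $G$ is a reflection group of rank $n$, then $Z\cong\C^n$, and $Z_0=M/G$ is the complement of the discriminant. The components $S$ of the discriminant have the equations $\de_S=\prod_{\si(H)=S}\al_H^{e_H}$. Every nowhere vanishing holomorphic function on $Z_0$ has the form $e^h\prod_S\de_S^{a_S}$ with $a_S\in\mathbb Z$. The same holds on $M$ with the $\al_H$ in place of the $\de_S$.

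A {\it homogeneous isomorphism} between orbit spaces of reflection groups is a holomorphic diffeomorphism which maps the discriminant onto the discriminant, and the Euler vector field to a constant multiple of the Euler vector field. It is polynomial, and it forces the degrees of the two groups to be proportional. If it respects the reflection divisors, then its lift from 2.2 preserves the Euler field and hence is linear.

\subsection*{2.3. Reflection groups of rank at least $3$}
The irreducible reflection groups of rank $n\ge3$ are $A_n$, the groups $G(m,p,n)$ with $m\ge2$ and $p\mid m$, and $G_{23},\dots,G_{37}$. We say that $G(m,p,n)$ is of {\it type $B$} if $p<m$. Its mirrors are then the coordinate hyperplanes, with $e_H=m/p$, and the hyperplanes $x_i=\zeta x_j$ with $\zeta^m=1$. Its center has order $(m/p)\gcd(p,n)$, and its degrees are $m,2m,\dots,(n-1)m,nm/p$. We use the table of degrees and the following facts, see \cite[Chapter 6, Appendices B and C]{OT} and \cite{AD}.
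\begin{enumerate}
\item There are two classes of mirrors for type $B$, $F_4$, and $G_{26}$, and one class otherwise. Outside type $B$ all reflections have order $2$, except that order $3$ occurs in $G_{25}$, $G_{26}$, and $G_{32}$.
\item Unless the group is $G(m,m,3)$ with $m\ge3$, $G_{24}$, or $G_{27}$, there are two mirrors whose intersection lies on no third one. If there are two classes, these mirrors can be taken from different classes.
\item In $\PP^2$ the mirrors of $G(m,m,3)$ have $3$ points of multiplicity $m$ and $m^2$ further triple points. Those of $G_{24}$ and of $G_{27}$ have both triple and quadruple points.
\item The two classes of mirrors of $G_{26}$ are the set $\mathfrak H_9$ of mirrors of $G(3,3,3)$ and the set $\mathfrak H_{12}$ of mirrors of $G_{25}$. Apart from double points, there are $9$ points on four lines of $\mathfrak H_{12}$, and $12$ points on three lines of $\mathfrak H_9$ and two of $\mathfrak H_{12}$. The latter are spanned by the roots of $G_{25}$. The groups $G_{25}$ and $G_{26}$ have the same image in $PGL_3$. This is the {\it Hessian group} of order $216$, the full projective symmetry group of $\mathfrak H_9$.
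\item By \cite{OS} there are homogeneous isomorphisms between the orbit spaces of $A_3$ and $G_{25}$, of $A_4$ and $G_{32}$, and of $G(2,1,3)$ and $G_{26}$. In the last case the coordinate mirrors correspond to $\mathfrak H_9$.
\end{enumerate}

\subsection*{2.4. Irreducible triples}
An {\it irreducible triple} $(V,W,G)$ consists of an irreducible reflection group $W$ of rank $n\ge2$ and a finite group $G\subset GL(V)$ in which $W$ is normal. Mirrors, roots, $M$, and $P$ then refer to $W$. The $(V_i,W_i,G_i)$ of 2.1 are irreducible triples.

For a mirror $H$ let $e_H^+$ be the order of the subgroup of $\C^*G$ which fixes $H$ pointwise. This is the ramification index of $\PP(V)\to\PP(V)/G$ along $\PP(H)$. The form
$$
\om=\prod_H\al_H^{e_H^+-1}\,dx_1\wedge\dots\wedge dx_n
$$
is homogeneous of some degree $N>0$, and $\C^*G$ multiplies it by a character. The kernel $\hat G$ of this character is finite, its scalars are the $N$-th roots of unity, and $\C^*\hat G=\C^*G$.

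A reflection in $\C^*G$ lies in $\hat G$ if and only if its fixed hyperplane is a mirror. Indeed, the product of those factors $\al_H^{e_H^+-1}$ which do not vanish on this hyperplane is a semi-invariant which is nonzero at a fixed point, so it is invariant. The rest of $\om$ is invariant precisely in the case of a mirror.

Let $W^+$ be the group generated by the reflections in $\hat G$. It contains $W$ and has the same mirrors, with the orders $e_H^+$. If $W^+\ne W$, then some $e_H^+$ is composite. So for $n\ge3$ we have $W^+=W$ unless $W$ is of type $B$.

\subsection*{2.5. Basic examples}
{\it Twists.} Let $G$ be an irreducible reflection group with center of order $z$, and let $u$ be a nowhere vanishing holomorphic function on $Z_0$. Then
$$
v\mapsto u(\si(v))^{1/z}\,v
$$
induces a holomorphic map $t_u:Z_0\to Z_0$. It lifts to $M$ if and only if $(u\o\si)^{1/z}$ is single valued. If $u$ is homogeneous of degree $0$, then $t_u$ is a diffeomorphism with inverse $t_{1/u}$.

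{\it The monomial inversion.} Let $(V,W,G)$ be a triple with $W$ of type $B$. The subspaces $x_i=x_j=0$ are the only ones of codimension $2$ on more than three mirrors. So $G$ consists of monomial matrices. The map
$$
I(x)=(1/x_1,\dots,1/x_n)
$$
preserves $M$ and conjugates $G$ to a linear group $G^I$. It normalizes $W$, and the triple $(V,W,G^I)$ has the same group $W^+$.

{\it The Hessian inversion.} Call a triple {\it Hessian} if $W$ is $G_{26}$ or $G(3,3,3)$ and $\bar G$ is the Hessian group. For $W=G_{26}$ the last condition is automatic. By 2.3(5), $V/G_{26}$ is the space of polynomials $t^3+a_1t^2+a_2t+a_3$, and $\mathfrak H_9$ maps onto $\{a_3=0\}$. Replacing the zeros of a polynomial by their reciprocals gives an automorphism of $\{a_3\ne0\}$. It preserves the locus of multiple zeros and reverses the Euler field. By 2.2 it has biholomorphic local lifts $I$ near each point of $M$. Here we put $G^I=G$.

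Both inversions induce a bijection $P/G\to P/G^I$ with biholomorphic local lifts near each point of $P$. Viewed as a birational map of $\PP(V)/G$, it contracts the image of a mirror to a point.

\section*{3. Compactification of the projective orbit space}

In 3.1--3.5 we fix an irreducible reflection group $W$ of rank $n\ge2$. If two roots $r,s$ are neither proportional nor orthogonal, then a reflection with root $r$ maps $s$ to a third root $s+cr$ with $c\ne0$.

\begin{proclaim}{3.1. Lemma}
The roots are not contained in the union of two proper subspaces of $V$.
\end{proclaim}

\begin{demo}{Proof}
Suppose they lie in $U_1\cup U_2$. Let $R_1$ be the set of roots outside $U_2$, and $R_2$ the set of roots outside $U_1$. Both are nonempty. For $r\in R_1$, $s\in R_2$, and $c\ne0$ the vector $s+cr$ is not in $U_1\cup U_2$, so $R_1\perp R_2$. Hence the span of $R_1$ is stable under the reflections with roots in $R_1\cup R_2$. The remaining reflections have roots in $U_1\cap U_2$, so they permute $R_1$. This contradicts irreducibility.
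\qed\end{demo}

\begin{proclaim}{3.2. Lemma}
Every holomorphic map $\C\to P$ is constant. Every holomorphic map from a smooth algebraic variety to $P$ is regular.
\end{proclaim}

\begin{demo}{Proof}
If the roots of $H\ne H'$ are not orthogonal, a third mirror contains $H\cap H'$. So $\al_H/\al_{H'}$ omits three values of $\PP^1$ on $P$. Since $W$ is irreducible, every ratio of two of the $\al_H$ is a product of such functions. These functions therefore generate the coordinate ring of $P$. Now apply Picard's theorems: an entire function omitting three values of $\PP^1$ is constant, and a holomorphic function omitting three values extends meromorphically across a normal crossing divisor \cite[6.3]{Kob}.
\qed\end{demo}

\subsection*{3.3. The wonderful model}
A {\it flat} is an intersection $L\ne V$ of mirrors. It is {\it irreducible} if the roots in $L^\perp$ cannot be split into two nonempty orthogonal sets. By the remark before 3.1, this agrees with the usual notion for arrangements. An irreducible flat of dimension $1$ is called an {\it axis}. Two distinct nonzero irreducible flats $L_1,L_2$ are {\it adjacent} if one contains the other, or if $L_1^\perp\perp L_2^\perp$ and every root in $L_1^\perp\oplus L_2^\perp$ lies in one of the summands.

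Let $X$ be the minimal projective wonderful model of De Concini and Procesi. It arises from $\PP(V)$ by blowing up the irreducible flats in the order of increasing dimension. We need the following properties \cite[Sections 1--4]{DP}.
\begin{enumerate}
\item The boundary $\p X=X\setminus P$ is a simple normal crossing divisor, with one component $E_L$ for each nonzero irreducible flat $L$. Two components meet if and only if the flats are adjacent.
\item A nonempty intersection of components is a product of wonderful models, and its boundary is that of the product. The arrangement of each factor consists of the mirrors containing some irreducible flat, restricted to a larger flat or to $V$. For $E_L$ there are two factors, of dimensions $\dim L-1$ and $n-\dim L-1$.
\item A wonderful model is covered by charts whose coordinates are ratios of the defining linear forms $\al$, and in which the boundary is the union of the coordinate hyperplanes. So its logarithmic cotangent bundle is generated by the forms $\sum a_\al\,d\al/\al$ with $\sum a_\al=0$.
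\end{enumerate}

The next statement can also be extracted from 3.1 together with \cite{HKT} and \cite{FS}. We give a direct proof.

\begin{proclaim}{3.4. Proposition}
The divisor $K_X+\p X$ is ample.
\end{proclaim}

\begin{demo}{Proof}
It is globally generated, so it suffices to show that its degree on each curve $C$ is positive. Let $T$ be the smallest intersection of boundary components containing $C$, where $T=X$ is allowed. By adjunction the degree is that of $\Omega^1_T(\log\p T)$ on the normalization of $C$. Suppose it is zero. Then this globally generated bundle is trivial there, so a section which vanishes at one point of $C$ vanishes along $C$.

Choose two points of $C\setminus\p T$ with different images $[x]$, $[y]$ in one factor of $T$. Let $\sum c_\al\al=0$ be a minimal linear relation between the defining forms of this factor. The form $\sum c_\al\al(x)\,d\al/\al$ vanishes at $[x]$, hence at $[y]$. This means
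$$
\sum c_\al\frac{\al(x)}{\al(y)}\,\al=0 .
$$
By minimality, $\al(x)/\al(y)$ is the same for all $\al$ in the relation. Apply 3.1 to the reflection group of the irreducible flat in 3.3(2). It shows that the defining forms cannot be split into two nonempty sets with independent spans. Hence $\al(x)/\al(y)$ is the same for all $\al$, and $[x]=[y]$, a contradiction.
\qed\end{demo}

The {\it graph} of a variety with boundary has the irreducible boundary divisors as vertices. Two of them are joined if they are disjoint.

\begin{proclaim}{3.5. Lemma}
The graph of $X$ is connected and has at least two vertices. The same holds for $E_L$ if $n\ge3$ and $L$ is a mirror or an axis.
\end{proclaim}

\begin{demo}{Proof}
The flats adjacent to an axis $L$ are the irreducible flats properly containing it. So this case follows from the first assertion for the reflection group on $L^\perp$.

Now let $L$ be a mirror, or let $L=V$ and regard all nonzero irreducible flats as adjacent to $V$. Write $s\mapsto\bar s$ for the orthogonal projection to $L$. For $L_1$ adjacent to $L$, the projection $U(L_1)$ of $L_1^\perp$ is a nonzero proper subspace of $L$. If two such flats $L_1$ and $L_2$ are equal or adjacent, then $U(L_1)$ and $U(L_2)$ are comparable or orthogonal. In all other cases the two vertices are therefore joined.

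For a root $s$ with $\bar s\ne0$, split the roots in $L^\perp+\C s$ into irreducible orthogonal parts. Let $L_s$ be the flat defined by the part containing $s$. It is adjacent to $L$, it depends only on $\C\bar s$, and $U(L_s)=\C\bar s$. By 3.1 the vectors $\bar s$ do not all lie in $U\cup U^\perp$ for any nonzero proper subspace $U\subset L$. Hence the $L_s$ span a connected subgraph, and each vertex is joined to some $L_s$.
\qed\end{demo}

\subsection*{3.6. Finite coverings}
Let $X$ be a projective manifold with a simple normal crossing boundary. Let $Y$ be a connected finite covering of $X\setminus\p X$, and let $q:\bar Y\to X$ be the normalization of $X$ in $Y$, with boundary $\p\bar Y=\bar Y\setminus Y$. Locally, $\bar Y$ is the quotient of a polydisc by a finite diagonal group, and the polydisc maps to $X$ by raising the boundary coordinates to some power. This gives (1) and (2) below.
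\begin{enumerate}
\item The boundary components through $y\in\bar Y$ correspond bijectively to those through $q(y)$. Each boundary component of $\bar Y$ is normal, and it is obtained from its image in $X$ by the same construction.
\item The pair $(\bar Y,\p\bar Y)$ is log canonical, and $K_{\bar Y}+\p\bar Y=q^*(K_X+\p X)$. So the section ring of this divisor is the graded ring $R(Y)$ of logarithmic pluricanonical forms. This ring depends only on the variety $Y$, see \cite[Chapter 11]{Ii}. If $K_X+\p X$ is ample, then $\bar Y=\operatorname{Proj}R(Y)$.
\item Let $X=\prod X_i$. Then boundary components of $\bar Y$ which come from different factors meet. Indeed, $Y$ is covered by a product of finite coverings, for which this is obvious.
\item If the graph of $X_i$ is connected and has at least two vertices, then the components coming from $X_i$ span a connected subgraph. Indeed, components over disjoint divisors are disjoint.
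\end{enumerate}

\section*{4. Isomorphisms of projective orbit spaces}

\subsection*{4.1}
In the situation of 2.1 or 2.4 let $X$ be the product of the wonderful models $X_i$ of the $P_i$. An {\it isomorphism} $\ph:P/G\to P'/G'$ is a holomorphic diffeomorphism which has a biholomorphic local lift near each point of $P$.

The germs of these lifts form a finite covering of both $P$ and $P'$, on which $\bar G\times\bar G'$ acts. Let $Y$ be the component containing a given germ, and let $\Ga$ be its stabilizer. Then $\Ga$ maps onto $\bar G$ and onto $\bar G'$, the coverings $Y\to P$ and $Y\to P'$ are Galois, and
$$
P/G=Y/\Ga=P'/G'.
$$
By 3.2 both coverings induce the same algebraic structure on $Y$. By 3.4 and 3.6(2) they yield the same compactification $\bar Y$. Hence $\ph$ extends to an algebraic isomorphism $X/G=\bar Y/\Ga=X'/G'$.

\begin{proclaim}{4.2. Proposition}
Let $\tilde\ph$ be a germ of a local lift of an isomorphism $P/G\to P'/G'$. Then $k=k'$ and, after renumbering the $V_i'$, the germ $\tilde\ph$ is a product of local lifts of isomorphisms $P_i/G_i\to P_i'/G_i'$.
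\end{proclaim}

\begin{demo}{Proof}
By 3.5 and 3.6(3), (4), the connected components of the graph of $\bar Y$ correspond to the factors of $X$, and also to those of $X'$. Thus $k=k'$, and after renumbering $\p X_i$ and $\p X_i'$ have the same preimage in $\bar Y$.

A fiber of $\bar Y\to X_i$ over a point of $P_i$ is compact and misses this preimage. So it is mapped into the affine variety $P_i'$, and its connected components are mapped to points. By symmetry, the fibers of $Y\to P_i$ and of $Y\to P_i'$ have the same connected components. These form a manifold $Y_i$ which is a finite covering of both $P_i$ and $P_i'$. If $\Ga_i\subset\Ga$ is the stabilizer of the $i$-th component of the graph, then $P_i/G_i=Y_i/\Ga_i=P_i'/G_i'$.
\qed\end{demo}

Now let $\ph$ be an isomorphism for two irreducible triples of rank $n$. Its extension induces a bijection $\theta$ from the $G$-orbits to the $G'$-orbits of nonzero irreducible flats. We say that $\ph$ {\it respects the mirrors} if $\theta$ maps the orbits of mirrors onto the orbits of mirrors. For $n=2$ this always holds.

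\begin{proclaim}{4.3. Proposition}
If $\ph$ does not respect the mirrors, then $W$ is of type $B$ or the triple is Hessian. In this case $\ph$ is the inversion $P/G\to P/G^I$ followed by an isomorphism which respects the mirrors.
\end{proclaim}

\begin{demo}{Proof}
We have $n\ge3$. Consider a boundary component of $\bar Y$ over $E_L$. By 3.3(2), 3.5, and 3.6, its graph is connected if and only if $L$ is a mirror or an axis. So $\theta$ and $\theta^{-1}$ send mirrors and axes to mirrors or axes. Let $\mathcal C$ be the set of mirrors sent to axes, and $\mathcal L$ the set of axes sent to mirrors.

The invertible regular functions on $P/G$ modulo constants form a group whose rank is one less than the number of orbits of mirrors. So this number is the same for $G$ and $G'$. Hence $\mathcal C$ and $\mathcal L$ consist of equally many $G$-orbits, and both are nonempty.

By 3.6(1), the images under $\theta$ of two adjacent flats have distinct adjacent representatives. Two axes are never adjacent. So no two members of $\mathcal C$ are adjacent, and each axis on a member of $\mathcal C$ belongs to $\mathcal L$. By 2.3(1), (2), the set $\mathcal C$ is a single $W$-class. Thus $\mathcal L$ is a single $G$-orbit, and we obtain:
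\begin{itemize}
\item[$(*)$] All axes lying on members of $\mathcal C$ are conjugate under $G$.
\end{itemize}

For $F_4$, the axes of types $B_3$ and $C_3$ lie on $6$ and on $3$ mirrors of one class, and on $3$ and on $6$ mirrors of the other. This contradicts $(*)$.

For type $B$ with $n\ge4$, the mirrors $x_1=x_2$ and $x_3=x_4$ are adjacent. For $n=3$ the mirror $x_1=x_2$ contains axes of multiplicities $m+2$ and $3$. So $\mathcal C$ is the class of coordinate mirrors.

For $G_{26}$ we get $\mathcal C=\mathfrak H_9$ from 2.3(4) and $(*)$.

If there is one class of mirrors, then 2.3(2), (3) and $(*)$ leave only $W=G(3,3,3)$, with $G$ transitive on the $12$ axes. We claim that the triple is then Hessian. The same analysis applies to $\ph^{-1}$, and $G'$ has one orbit of mirrors, so $W'=G(3,3,3)$ too. Here $X$ is the plane blown up in $12$ points. The divisor $K_X+\p X$ has square $24$, degree $2$ on each of the $9$ mirror curves, and degree $1$ on each of the $12$ exceptional curves. It descends to a $\mathbb Q$-divisor class on $X/G$ which is preserved by $\ph$. Comparing squares gives $|\bar G|=|\bar G'|$. Let $\nu$ be the ramification index of $X\to X/G$ along the exceptional curves. These correspond to the mirrors $H'$ of $W'$, so comparing degrees gives
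$$
12\,\nu=18\,e^+_{H'}.
$$
Hence $3\mid\nu$. Thus for each axis the subgroup $\bar G$ of the Hessian group contains the image of a unitary reflection of order $3$ with its root on this axis. These reflections generate $G_{25}$, which proves the claim.

In each remaining case $\mathcal C$ depends only on the triple, and so does $\mathcal L$, which is the set of axes on members of $\mathcal C$. The inversion does not respect the mirrors, by 2.5. Hence it sends the same flats to mirrors as $\ph$ does.
\qed\end{demo}

\subsection*{4.4. Remark}
If $W$ and $W'$ are of type $B$ and $\ph$ respects the mirrors, then coordinate mirrors correspond to coordinate mirrors. Indeed, $\theta$ then maps axes onto axes. Every axis lies on a mirror $x_i=\zeta x_j$, whereas the axis $\C(1,\dots,1)$ lies on no coordinate mirror.

\begin{proclaim}{4.5. Proposition}
If $\ph$ respects the mirrors, then each germ of a local lift of $\ph$ is induced by a local lift $\Phi$ of a homogeneous isomorphism $\ps:V/W^+\to V'/W'^+$.
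\end{proclaim}

\begin{demo}{Proof}
For $j\ge0$ consider the $G$-invariant regular sections of $K_P^{-j}$ which, as rational sections on $X/G$, have no pole along the images of the mirrors. Under $\ph$ they correspond to the sections of the same kind for $G'$.

Let $\eta$ be the contraction of the form $\om$ from 2.4 with the Euler field. A regular section of $K_P^{-j}$ has the form $u\,\eta^{-j}$, where $u$ is regular on $M$ and homogeneous of degree $jN$. It is invariant if and only if $u$ is $\hat G$-invariant. Transversally to a mirror the quotient map is $y=x^{e}$ with $e=e_H^+$, and $dy=e\,x^{e-1}dx$. So the condition on the poles says that $u$ is a polynomial.

We obtain a graded isomorphism $\C[V']^{\hat G'}\to\C[V]^{\hat G}$, that is, an isomorphism of cones $V/\hat G\to V'/\hat G'$ which induces $\ph$. Since $W^+$ contains all reflections of $\hat G$, the map $\C^n\cong V/W^+\to V/\hat G$ is a universal covering outside a subset of codimension at least $2$. The same holds for $G'$. So the isomorphism lifts there, and by Hartogs' theorem the lift extends to a holomorphic diffeomorphism $\ps$. It respects the discriminants and, up to the factor $N/N'$, the Euler fields. Its local lifts induce local lifts of $\ph$. Composing with an element of $\hat G'$ we get the given one.
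\qed\end{demo}

\section*{5. Lifts of diffeomorphisms of principal strata}

In this section $G$ and $G'$ are arbitrary finite linear groups, with the notation of 2.1. A holomorphic map is {\it dominant} if its image has an interior point. We call $f:Z_0\to Z_0'$ {\it admissible} if it is holomorphic and dominant and there is also some dominant holomorphic map $Z_0'\to Z_0$. Holomorphic diffeomorphisms are admissible, and so are dominant self-maps of $Z_0$.

\begin{proclaim}{5.1. Proposition}
An admissible map $f$ covers an isomorphism $\ph:P/G\to P'/G'$. For each local lift $F$ of $f$ we have locally $\pi'\o F=\tilde\ph\o\pi$, where $\tilde\ph$ is a local lift of $\ph$.
\end{proclaim}

\begin{demo}{Proof}
The covering $V_{\text{reg}}\to Z_0$ and the pullback of $V'_{\text{reg}}\to Z_0'$ define a homomorphism $\pi_1(Z_0)\to G\times G'$. Let $\Ga$ be its image. The corresponding Galois covering of $Z_0$ is a finite covering of $V_{\text{reg}}$, and it carries an equivariant lift of $f$. As $M\setminus V_{\text{reg}}$ has codimension at least $2$, this covering extends to a finite covering $\tilde M\to M$, and the lift extends to $\tilde F:\tilde M\to V'$. The functions $\al_{H'}\o\tilde F$ have no zeros outside codimension $2$, so $\tilde F(\tilde M)\subset M'$.

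The connected components of the fibers of $\tilde M\to P$ form a finite covering $Y$ of $P$, with $Y/\Ga=P/G$. Each component is covered by $\C^{a+b+k}$. So by 3.2 the map $\pi'\o\tilde F$ factors through a regular map $\tilde\ph:Y\to P'$, which is equivariant and dominant. It induces $\ph:P/G\to P'/G'$. The same construction applies to the dominant map in the opposite direction. In particular $\dim P=\dim P'$.

Pulling back logarithmic pluricanonical forms \cite[Chapter 11]{Ii} gives an injection of graded rings
$$
\tilde\ph^*:R(P')^{G'}\to R(Y)^\Ga=R(P)^G.
$$
There is also an injection in the opposite direction, and the graded pieces have finite dimension. So $\tilde\ph^*$ is bijective. By 3.4 it follows that $\ph$ extends to an isomorphism of varieties $X/G\to X'/G'$. Hence $X/G$ has at least as many boundary components as $X'/G'$. By symmetry the numbers are equal, and $\ph$ maps $P/G$ onto $P'/G'$.

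By 3.4, for each point of $Y$ some form of positive degree in $R(P)^G$ does not vanish there. This form is a pullback under $\tilde\ph$, so the Jacobian of $\tilde\ph$ does not vanish at that point. Thus $\ph$ is an isomorphism in the sense of 4.1.
\qed\end{demo}

\begin{proclaim}{5.2. Theorem}
Let $G\subset GL(V)$ and $G'\subset GL(V')$ be finite groups. Let $f:Z_0\to Z_0'$ be a holomorphic diffeomorphism or, more generally, an admissible map, and let $F$ be a local lift of $f$. Then $k=k'$. After renumbering the $V_i'$ and shrinking the domain of $F$, the component of $F$ in $V_i'$ is
$$
F_i(v)=\la_i(v)\,\Phi_i(I_i(v_i)),\qquad i=1,\dots,k.
$$
Here $v_i$ is the component of $v$ in $V_i$, and
\begin{itemize}
\item $\la_i$ is a nowhere vanishing holomorphic function;
\item $\Phi_i$ is a local lift of a homogeneous isomorphism $\ps_i:V_i/W_i^+\to V_i'/W_i'^+$;
\item $I_i$ is the identity, or the monomial inversion if $W_i$ is of type $B$, or the Hessian inversion if $(V_i,W_i,G_i)$ is Hessian.
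\end{itemize}
\end{proclaim}

\begin{demo}{Proof}
By 5.1 and 4.2, the point $[F_i(v)]\in P_i'$ is the image of $[v_i]$ under a local lift of an isomorphism $P_i/G_i\to P_i'/G_i'$. By 4.3 and 4.5 this local lift is induced by $\Phi_i\o I_i$.
\qed\end{demo}

\begin{proclaim}{5.3. Theorem}
Let $f:Z_0\to Z_0'$ be a holomorphic diffeomorphism, written as in 5.2. Consider the condition
\begin{itemize}
\item[(D)] no $I_i$ is a Hessian inversion, and each $\ps_i$ respects the reflection divisors.
\end{itemize}
If {\rm(D)} holds, then the $\Phi_i$ are linear, the monodromy $\chi:\pi_1(V_{\text{\rm reg}})\to G'$ of $F$ takes its values in $G'_{P'}$, and
$$
\la_i=e^{h_i}\prod_H\al_H^{q_{iH}}
$$
with $h_i$ holomorphic on $M$ and $q_{iH}\in\mathbb Q$.

The map $f$ lifts to a holomorphic diffeomorphism $V_{\text{\rm reg}}\to V'_{\text{\rm reg}}$ if and only if {\rm(D)} holds, $|G|=|G'|$, and $\chi$ is trivial. If $V_0=0$, the last condition means that all $q_{iH}$ are integers.
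\end{proclaim}

\begin{demo}{Proof}
Assume (D). By 2.2 the $\Phi_i$ are linear, so $\pi'\o F$ is single valued. Hence $\chi$ takes its values in $G'_{P'}$. This group acts on each $V_i'$, $i\ge1$, by roots of unity. So a power of $\la_i$ is a single valued function without zeros on $V_{\text{reg}}$, and it extends to such a function on $M$. This gives the formula. If $V_0=0$, then $V_0'=0$, and $F$ is single valued exactly when the $\la_i$ are. If $\chi$ is trivial, then $F$ continues to a covering $V_{\text{reg}}\to V'_{\text{reg}}$ of degree $|G|/|G'|$.

It remains to show that (D) is necessary. A biholomorphic lift extends to $M\to M'$. By 5.1 and 4.2 it induces isomorphisms $P_i\to P_i'$ which conjugate $\bar G_i$ to $\bar G_i'$. By 3.2 and 3.4 they extend to isomorphisms $X_i\to X_i'$. If $I_i$ were Hessian, the curves $E_H$ with $H\in\mathfrak H_9$ would be mapped to curves lying over axes. The former have self-intersection $1-4=-3$ and the latter $-1$, so this is impossible. A monomial inversion is itself an automorphism of $X_i$. After removing it, we have an equivariant isomorphism which maps mirrors to mirrors. It preserves the ramification indices $e_H^+$, so $\ps_i$ respects the reflection divisors.
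\qed\end{demo}

\begin{proclaim}{5.4. Corollary}
If $G$ and $G'$ are complexifications of real reflection groups, possibly reducible, then every admissible map $Z_0\to Z_0'$ lifts to a holomorphic map $V_{\text{\rm reg}}\to V'_{\text{\rm reg}}$.
\end{proclaim}

\begin{demo}{Proof}
A real orthogonal map which is scalar on a real mirror is $\pm1$ there. So all $e_H^+$ equal $2$, the $\Phi_i$ are linear, and $\Phi_i\o I_i$ conjugates $W_i$ to $W_i'$. Hence analytic continuation and the action of $G$ change $\la_i$ only by scalars in $W_i'$, that is, by signs. Thus $\la_i^2$ is a function on $Z_0$ without zeros. Each $\de_S$ is a square on $V$, so $\la_i$ is single valued. The same argument applies to the components of $F$ in the factors of rank $1$. The component in the fixed space of $G'$ is a function on $Z_0$.
\qed\end{demo}

\begin{proclaim}{5.5. Theorem}
Let $G$ be an irreducible reflection group of rank $n\ge3$ with center of order $z$.
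\begin{enumerate}
\item Let $G\ne G_{26}$. Every dominant holomorphic self-map of $Z_0$ has the form $t_u\o g$. Here $t_u$ is a twist, and $g$ is induced by a linear map $A$ normalizing $G$ or, in type $B$, possibly by $A\o I$ with $I$ the monomial inversion.
\item If $G$ is transitive on its mirrors, the holomorphic automorphisms of $Z_0$ are exactly the maps induced by
$$
v\mapsto e^{h(v)}Av,
$$
where $A\in GL(V)$ normalizes $G$, and $h$ is a holomorphic function on $V_{\text{\rm reg}}$ invariant under $G$ and $\C^*$.
\item Every holomorphic automorphism of $Z_0$ lifts to $V_{\text{\rm reg}}$ if and only if $G$ is transitive on its mirrors or $z=2$.
\end{enumerate}
\end{proclaim}

By 2.3(5), the self-maps for $G_{26}$ are those for $G(2,1,3)$.

\begin{demo}{Proof}
(1) The triple $(V,G,G)$ is not Hessian, since $G(3,3,3)$ has an image of order $18$ in $PGL_3$. The isomorphism $\ps$ from 5.2 preserves the numbers $e_H^+$ and $e_H$. In type $B$ this follows from 4.4, and otherwise these numbers do not depend on $H$. So $\Phi=A$ is linear and normalizes $W^+$. Since it preserves the $e_H$, it normalizes $G$.

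Let $g$ be the automorphism induced by $A$, or by $A\o I$ if the inversion occurs. Then $f\o g^{-1}$ has a local lift of the form $v\mapsto\la(v)v$. Its analytic continuations and its conjugates under $G$ have the same form. Two lifts of this form on the same open set differ by a scalar in $G$. So $u=\la^z$ is a function on $Z_0$, and $f=t_u\o g$.

(2) The maps listed are automorphisms by 2.5. Conversely, let $t_u$ be an automorphism. A general $\C^*$-orbit in $Z_0$ has the coordinate $\tau=t^z$, and $t_u$ induces on it the automorphism $\tau\mapsto\tau u$. This must be a constant multiple of $\tau^{\pm1}$. So $u\o\si$ is homogeneous of degree $0$ or $-2z$. Write $u=e^{zh}\de^a$, where $\de$ is the equation of the discriminant. Comparing winding numbers along $t\mapsto tv$ gives $a\deg\de\in\{0,-2z\}$. The degrees $d_j$ of $G$ are multiples of $z$, and there are at least $n$ mirrors. Hence
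$$
\deg\de=\sum_He_H\ge\sum_H(e_H-1)+n=\sum_jd_j\ge3z .
$$
Thus $a=0$, and $h$ is $\C^*$-invariant.

(3) The transitive case follows from (2). If there are two classes and $z=2$, then $G$ is $F_4$, or it is of type $B$ with $m/p=2$. So all $e_H$ equal $2$, every twist lifts, and (1) applies.

There remain type $B$ with $z>2$, and $G_{26}$ with $z=6$. Take, respectively,
$$
u=\frac{\prod_{i<j}(x_i^m-x_j^m)^2}{(x_1\cdots x_n)^{m(n-1)}},
\qquad
u=\frac{\prod_{H\in\mathfrak H_{12}}\al_H^3}{\prod_{H\in\mathfrak H_9}\al_H^4}.
$$
These functions are invariant and of degree $0$, so $t_u$ is an automorphism. They vanish along a mirror to order $2$ and $3$, respectively, which is not divisible by $z$. So $t_u$ does not lift.
\qed\end{demo}

\subsection*{5.6. Remarks}
Theorem 5.2 says nothing about the component of $F$ in $V_0'$, and no such rigidity holds there: for the trivial group $f$ is an arbitrary automorphism of $\C^n$. We have not classified the self-maps of $Z_0$ which are not dominant. For the symmetric groups see \cite{Lin}.

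\section*{6. A characterization of reflection groups by the principal stratum}

By \cite[6.9]{KLM} a $G$-module is determined by the complex space $Z$ with its $\C^*$-action, by $Z_0$, and by $D_Z$. For reflection groups we now see how much $Z_0$ determines by itself. Two linear groups are {\it equivalent} if a linear isomorphism conjugates one to the other.

\begin{proclaim}{6.1. Theorem}
Let $G$ be an irreducible reflection group of rank $n\ge3$, and let $G'$ be any reflection group. The complex manifolds $Z_0$ and $Z_0'$ are biholomorphic if and only if $G$ and $G'$ are equivalent or form one of the following pairs:
\begin{enumerate}
\item $A_3$ and $G_{25}$, or $A_4$ and $G_{32}$;
\item $G(m,p,n)$ and $G(m',p',n)$ with $p<m$, $p'<m'$, and $p'\equiv\pm p\pmod n$, where $G_{26}$ may take the place of $G(2,1,3)$.
\end{enumerate}
\end{proclaim}

\begin{demo}{Proof}
For $p\in\mathbb Z$ let $U_p$ be the set of $(a_1,\dots,a_{n-1},b)\in\C^{n-1}\times\C^*$ for which
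$$
t^n+a_1t^{n-1}+\dots+a_{n-1}t+(-1)^nb^p
$$
has simple zeros. For $p<m$ the principal stratum of $G(m,p,n)$ is $U_p$: the zeros are the $x_i^m$, and $b=(x_1\cdots x_n)^{m/p}$. Multiplying the zeros by $b$ gives $U_p\cong U_{p+n}$, and inverting $b$ gives $U_p\cong U_{-p}$. Compare \cite{CM} for the corresponding braid groups. Together with 2.3(5) this proves sufficiency.

Conversely, let $f:Z_0\to Z_0'$ be biholomorphic. By 5.2 the group $G'$ is irreducible, and there is a homogeneous isomorphism $\ps:V/W^+\to V'/W'^+$. So the numbers of classes of mirrors agree, and $W^+$ and $W'^+$ have proportional degrees.

Suppose there is one class. Then $W^+=G$ and $W'^+=G'$. If the reflections of both groups have the same order, then $\ps$ has a linear lift and the groups are equivalent. Otherwise one group is $G_{25}$ or $G_{32}$. The other one has reflections of order $2$, and degrees proportional to $(2,3,4)$ or $(2,3,4,5)$. By the table of degrees it is $A_3=G(2,2,3)$ or $A_4$.

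Suppose there are two classes, and replace $G_{26}$ by $G(2,1,3)$. No three of the degrees $2,6,8,12$ of $F_4$ are in the ratio $1:2:3$. So either both groups are $F_4$, or both are of type $B$. In the latter case we may assume $m=m'$, since $U_p$ does not depend on $m$.

The matrix $\operatorname{diag}(\zeta,1,\dots,1)$ lies in $\C^*G$ if and only if $\zeta$ is the product of an $(m/p)$-th root of unity and the $n$-th power of an $m$-th root of unity. Thus $W^+=G(m,\gcd(p,n),n)$, and $\C^*W^+=\C^*G$. The smallest degree of $W^+$ is $m$, so proportionality of the degrees gives $W^+=W'^+$.

By 4.4 and 2.2 the map $\ps$ has a linear lift. It preserves the mirrors, so it lies in $\C^*G(m,1,n)$ and normalizes $G$. After composing $f$ with an automorphism of $Z_0$, we may therefore assume that $F(v)=\la(v)v$. Each element of $G$ is an element of $G'$ times an $m$-th root of unity. As in 5.5, it follows that $u=\la^m$ is a function on $Z_0$. Write
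$$
u=e^hb^s\de^r,\qquad \de=\prod_{i<j}(x_i^m-x_j^m)^2,\qquad r,s\in\mathbb Z.
$$
Then $(b'\o f)^{p'}=u^nb^p$ and $\de\o f=u^{n(n-1)}\de$. The classes of $b,\de$ and of $b',\de$ are bases of $H^1(Z_0,\mathbb Z)$ and $H^1(Z_0',\mathbb Z)$. In these bases the determinant of $f^*$ is
$$
\det\begin{pmatrix}(p+ns)/p'&nr/p'\\ n(n-1)s&1+n(n-1)r\end{pmatrix}
=\frac{p+ns+n(n-1)pr}{p'}.
$$
It equals $\pm1$, so $p'\equiv\pm p\pmod n$.
\qed\end{demo}

Combining 6.1 with 5.5(2) we obtain a form of Theorem 2.2 with no hypothesis at the boundary.

\begin{proclaim}{6.2. Corollary}
Let $G$ be an irreducible reflection group of rank at least $3$ which is transitive on its mirrors and is none of $A_3$, $A_4$, $G_{25}$, $G_{32}$. Let $G'$ be any reflection group. Then every holomorphic diffeomorphism $Z_0\to Z_0'$ lifts to a holomorphic diffeomorphism $V_{\text{\rm reg}}\to V'_{\text{\rm reg}}$ of the form $v\mapsto e^{h(v)}Av$, where $A$ is linear, $AGA^{-1}=G'$, and $h$ is invariant under $G$ and $\C^*$. For every other irreducible reflection group $G$ of rank at least $3$ this statement is false.
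\end{proclaim}

\begin{demo}{Proof}
Only the last assertion remains to be shown. The four excluded groups occur in 6.1(1). If there are two classes of mirrors, take $u=\de_1^{\deg\de_2}/\de_2^{\deg\de_1}$. Then $t_u$ is an automorphism. It has no lift of the stated form, because $u$ has a nonzero winding number around each mirror.
\qed\end{demo}

\end{document}
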